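\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]

\begin{document}
\title{On the Typical Periodicity of Piecewise Contracting Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the attractor of a piecewise contracting map of a compact metric space can reach the discontinuities. We prove a dichotomy involving a probability measure on itineraries that depends only on the number of pieces. Either the attractor avoids the discontinuities and consists of finitely many periodic orbits, or the measure of the itineraries of length $n$ that lead to the discontinuities decays more slowly than any exponential. As a consequence, transversality alone implies periodicity for almost every parameter of a family, with no assumption of injectivity, smoothness or zero entropy. When the pieces are cut out by level sets of H\"older functions, it suffices that each level avoid a set of packing dimension zero. This fails for continuous functions. When an arbitrary partition of $\R^d$ is translated, the translations for which the attractor meets the boundary form a closed set with exactly the Hausdorff and packing dimensions of that boundary. Finally, we treat analytic families, and we show that the dissipative outer billiard about any convex polygon is asymptotically periodic outside a set of contraction rates of packing dimension zero.
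\end{abstract}

\section{Introduction}

A dissipative system that switches between finitely many regimes is often described by a map that contracts distances on each piece of a partition. Regulatory and neural networks, switched servers and dissipative outer billiards are of this kind. The switching can produce Cantor attractors, and even positive entropy \cite{KR1,CGMU}, but such behaviour is expected to be exceptional. Catsigeras, Guiraud, Meyroneinc and Ugalde proved that, in any compact metric space, an attractor which stays away from the discontinuities is a finite union of periodic orbits \cite[Theorem 3.1]{CGMU}. They also suggested that the known conditions for this situation to be generic could be weakened.

Typical periodicity has been established for several classes of maps. In \cite{BD}, Bruin and Deane proved it for piecewise similarities of the plane and almost every choice of their fixed points. In \cite{CB}, Catsigeras and Budelli obtained $C^0$ genericity when different pieces have disjoint images. On the interval, Nogueira, Pires and Rosales fixed the branches and proved periodicity for almost every position of the discontinuities \cite{NPR1,NPR2}. For several families of piecewise affine interval maps, the exceptional set is known to have Hausdorff dimension zero \cite{LN,GN,G2}. In higher dimension, the strongest results we know are the following two. Jain and Liverani \cite{JL} showed that separation of the attractor from the discontinuities is an open property. They also showed that it is $C^2$-dense among maps with injective $C^3$ branches and piecewise $C^2$ boundaries that meet transversally. Gaiv\~ao and Pires \cite{GP1} proved periodicity for almost every parameter in families with bi-Lipschitz branches under two hypotheses: a transversality condition (T), and a condition (E) of robustly subexponential growth of the number of itineraries. They point out that (E) is much harder to check than (T). They verify it for injective affine branches and partitions by hyperplanes, and they apply this to contracted rotations of the cube in \cite{GP2}.

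The purpose of the present paper is to show that no control of the number of itineraries is needed. A map with many itineraries must have about as many itineraries leading to the discontinuities, because only there can an itinerary branch. With suitable weights on itineraries these two quantities compensate each other, and the same weights serve for all maps. This gives a criterion for periodicity that contains the theorem of \cite{CGMU}. It removes hypothesis (E) from \cite{GP1} and the injectivity and smoothness assumptions from the density theorem of \cite{JL}. It also replaces ``almost every'' by sharp bounds on the dimension of the exceptional set.

In Section \ref{DEF} we define the systems, their attractors and the weights. In Section \ref{MAIN} we state the dichotomy. Section \ref{TYP} deals with families of maps, in particular with moving thresholds and translated partitions, and shows by an example that H\"older regularity cannot be replaced by continuity. Section \ref{ANA} is devoted to analytic families and outer billiards. We end with some open questions. The proofs of the theorems are gathered in the Appendix.

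\section{Definitions}\label{DEF}

We allow the map to take several values at a discontinuity. Our conclusions will then hold whichever branch is used there.

\begin{definition}\label{SYSTEM}
{\bf Piecewise contracting system.} Let $X$ be a compact metric space, $N\geq2$ and $\lambda\in(0,1)$. A \emph{piecewise contracting system} $f$ on $X$ consists of:

\noindent 1) closed sets $K_1,\dots,K_N$, possibly empty, whose union is $X$;

\noindent 2) $\lambda$-Lipschitz maps $f_i:K_i\to X$, called the \emph{branches};

\noindent 3) a closed set $\Delta\subset X$ that contains $K_i\cap K_j$ whenever $i\neq j$.

\noindent An \emph{orbit} is a sequence $(x_n)_{n\geq0}$ such that, for each $n$, we have $x_n\in K_i$ and $x_{n+1}=f_i(x_n)$ for some $i$. It is \emph{regular} if it never meets $\Delta$.
\end{definition}

\noindent The sets $X_i:=K_i\setminus\Delta$ are open and disjoint, and we write $f(x):=f_i(x)$ for $x\in X_i$. A piecewise contracting map in the sense of \cite{CGMU} gives such a system, by taking the closures of its pieces and the continuous extensions of its branches.

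Let $\Sigma:=\{1,\dots,N\}^{\N}$, with $\N=\{1,2,\dots\}$, and let $\sigma$ be the shift. We write $\omega|n$ for the prefix of length $n$ of $\omega\in\Sigma$. For a word $w$, we write $|w|$ for its length and $[w]$ for the cylinder of sequences beginning with $w$.

\begin{definition}\label{ATOMS}
{\bf Atoms and attractor.} For a compact set $A\subset X$ let $F_i(A):=f_i(A\cap K_i)$. The \emph{atom} of a word $w=w_1\dots w_n$ is
\[
A_w:=F_{w_1}\circ\dots\circ F_{w_n}(X).
\]
Let $\Lambda_n:=\bigcup_{|w|=n}A_w$. The \emph{attractor} is $\Lambda:=\bigcap_n\Lambda_n$, and $f$ is \emph{contact-free} if $\Lambda\cap\Delta=\emptyset$. The \emph{regular} atoms $A_w^\circ$ and the sets $\Lambda_n^\circ$, $\Lambda^\circ$ are defined in the same way from $F_i^\circ(A):=\overline{f_i(A\cap X_i)}$.
\end{definition}

\noindent The set $\Lambda^\circ\subset\Lambda$ is the attractor of \cite{CGMU}. Every orbit satisfies $x_n\in\Lambda_n$, and every regular orbit satisfies $x_n\in\Lambda_n^\circ$. Note that the first letter of $w$ is the branch applied last. Atoms of both kinds are compact and satisfy, for every letter $i$,
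\begin{equation}\label{BASIC}
A_{wi}\subset A_w,\qquad A_{iw}\subset f_i(A_w\cap K_i),\qquad \diam A_w\leq\lambda^{|w|}\diam X.
\end{equation}

\begin{definition}
{\bf Contact set.} Let $Y:=\{\omega\in\Sigma: A_{\omega|n}\neq\emptyset\text{ for all }n\}$. For $\omega\in Y$, let $\pi(\omega)$ be the only point of $\bigcap_nA_{\omega|n}$. The \emph{contact set} is
\[
D:=\{\omega\in Y:\pi(\omega)\in\Delta\}.
\]
Regular atoms define $Y^\circ$ and $D^\circ$ in the same way.
\end{definition}

\noindent By \eqref{BASIC} and compactness, $Y$ is closed, $\sigma(Y)\subset Y$, the map $\pi$ is continuous and $\pi(Y)=\Lambda$. Thus $D$ is closed, and it is empty exactly when $f$ is contact-free. It also follows from \eqref{BASIC} that
\begin{equation}\label{CODE}
\pi(\sigma\omega)\in K_{\omega_1}\quad\text{and}\quad \pi(\omega)=f_{\omega_1}(\pi(\sigma\omega))\qquad\forall\,\omega\in Y.
\end{equation}
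The same facts hold for $Y^\circ$, $D^\circ$ and $\Lambda^\circ$.

\begin{definition}\label{HEAVY}
{\bf Universal measure and heavy sets.} Let $B$ be a non-empty set of words of a common length $k\geq1$. Denote by $m_B$ the law on $\Sigma$ of an infinite concatenation of independent words chosen uniformly in $B$. Enumerate all such sets as $B_1,B_2,\dots$ and put
\[
m:=\sum_{l\geq1}2^{-l}m_{B_l}.
\]
A Borel set $H\subset\Sigma$ is \emph{heavy} if there is a non-zero finite Borel measure $\eta$ with $\eta(\Sigma\setminus H)=0$ such that, for every $\epsilon>0$, there is $C_\epsilon$ with
\begin{equation}\label{DOM}
\eta[w]\leq C_\epsilon\, e^{\epsilon|w|}\,m[w]\qquad\text{for all words }w.
\end{equation}
\end{definition}

\noindent The probability measure $m$ depends only on $N$. Mixing countably many sources in this way is a standard device of universal coding (see for instance \cite{Dav}).

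We denote Hausdorff dimension by $\dim_H$ and packing dimension by $\dim_P$. The latter is the infimum of the numbers $s$ such that the set is a countable union of sets of upper box dimension at most $s$. One always has $\dim_H\leq\dim_P$ \cite{Fal}.

\section{On the attractor and the discontinuities}\label{MAIN}

Our main result says that the attractor cannot touch $\Delta$ along only a light set of itineraries.

\begin{theorem}\label{DICHO}
Let $f$ be a piecewise contracting system, and let
\[
W_n:=\sum_{|w|=n,\ A_w\cap\Delta\neq\emptyset}m[w].
\]
Exactly one of the following holds.

\noindent {\em 1)} $\Lambda\cap\Delta=\emptyset$, $W_n=0$ for all large $n$, and $\Lambda$ is a finite union of periodic orbits. Moreover, there is $C>0$ such that every orbit satisfies $\dist(x_n,f^n(y))\leq C\lambda^n$ for some $y\in\Lambda$ and all $n$.

\noindent {\em 2)} The contact set $D$ is heavy, and $\lim\limits_{n\to\infty}\frac1n\log W_n=0$.

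\noindent In particular, {\em 1)} holds as soon as $W_n\leq\theta^n$ for some $\theta<1$ and infinitely many $n$. The same statements hold for the regular atoms, $\Lambda^\circ$, $D^\circ$ and the regular orbits.
\end{theorem}

\noindent We prove Theorem \ref{DICHO} in Section \ref{PDICHO}. The theorem of \cite{CGMU} obtains periodicity when no regular atom of some generation meets $\Delta$. Here it is enough that the atoms meeting $\Delta$ have exponentially small total weight along a subsequence. Their number is not restricted, and the weights do not depend on the map.

The choice of weights matters. A contracted rotation $x\mapsto\lambda x+b \pmod 1$ with irrational rotation number has a Cantor attractor and only $O(n)$ non-empty regular atoms of generation $n$. So the theorem would be false with the uniform weights $N^{-n}$. On the other hand, Example 5.1 of \cite{CGMU} has $2^n$ atoms of generation $n$. Hence arguments that count atoms, as in \cite{GP1}, cannot apply to all maps.

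The idea of the proof is as follows. Let $h$ be the topological entropy of $Y$. The measure $m$ gives each word of length $n$ of $Y$ a weight at least $e^{-hn-o(n)}$. If $h=0$, a single point of $D$ is therefore heavy. If $h>0$, a measure of maximal entropy must charge $D$, since outside $D$ the past determines the next branch. This measure gives typical words a mass $e^{-hn+o(n)}$, and $h$ cancels in \eqref{DOM}. For piecewise affine maps, the principle that without expansion entropy is created at the discontinuities appears in the work of Kruglikov and Rypdal \cite{KR2}.

\section{Typical periodicity}\label{TYP}

We now consider a family $\{f_t\}_{t\in P}$ of systems with $N$ pieces. Put
\[
E:=\{t\in P: \Lambda(t)\cap\Delta_t\neq\emptyset\},\qquad P_w:=\{t\in P:A_w(t)\cap\Delta_t\neq\emptyset\}.
\]
We call $E$ the \emph{exceptional set}. For $t\notin E$, all the orbits of $f_t$ converge to finitely many periodic orbits.

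\begin{theorem}\label{FAM}
Let $C>0$, $\theta\in(0,1)$ and $s\geq0$.

\noindent {\em 1)} Let $\nu$ be a measure on $P$. Suppose that, for every sufficiently long word $w$, the set $P_w$ is contained in a set of measure at most $C\theta^{|w|}$. Then $E$ is contained in a set of measure zero.

\noindent {\em 2)} Let $P$ be a metric space. Suppose that, for every sufficiently long word $w$, the set $P_w$ can be covered by at most $C\theta^{-s|w|}$ sets of diameter at most $C\theta^{|w|}$. Then $\dim_PE\leq s$.

\noindent The same holds if $E$ and $P_w$ are defined with $\Lambda^\circ$ and the regular atoms.
\end{theorem}

\noindent We prove Theorem \ref{FAM} in Section \ref{PFAM}. Let us compare it with \cite{GP1}, where the branches are defined on all of $X$. Hypothesis (T) concerns a base point $x_0$ and any long itinerary that occurs in the family, in a neighbourhood of a given parameter. It asks that the parameters for which the corresponding composition of branches sends $x_0$ within $\epsilon$ of $\Delta_t$ have outer Lebesgue measure at most $c\epsilon^a$. Since the $X_i$ are open, a regular atom is the closure of the image of the set of points that follow the corresponding itinerary. Taking $\epsilon=\lambda^{|w|}\diam X$, we see that (T) implies the hypothesis of 1) for regular atoms. The criterion of \cite{GP1} thus holds without (E), and without its bi-Lipschitz and connectedness assumptions.

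In the usual families $E$ is also closed. The following elementary fact is a variant of the openness results of \cite{CB,JL}.

\begin{proposition}\label{CLOSED}
Let $P$ be a metric space and let all the $f_t$ act on the same space $X$. Suppose that the sets $\{(t,x):x\in K_i(t)\}$ and $\{(t,x):x\in\Delta_t\}$ are closed, and that each branch is continuous in $(t,x)$. Then $E$ is closed.
\end{proposition}

\begin{proof}
Fix $n$. The tuples $(t,x_0,\dots,x_n)$ such that $x_0,\dots,x_n$ is an orbit segment of $f_t$ with $x_n\in\Delta_t$ form a closed set. As $X$ is compact, its projection $\{t:\Lambda_n(t)\cap\Delta_t\neq\emptyset\}$ is closed. The intersection of these projections over $n$ is $E$.
\end{proof}

Next we fix the branches and move the pieces, as in \cite{NPR1,GP1}. Given contractions $\varphi_1,\dots,\varphi_N$ of a metric space, we say that a system is \emph{built on} them if it acts on a compact subset of that space and $f_i=\varphi_i|_{K_i}$ for all $i$.

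\begin{theorem}\label{LEVEL}
Let $\varphi_1,\dots,\varphi_N$ be contractions of a compact metric space $X$. To every H\"older function $g:X\to\R$ one can associate a set $\E(g)\subset\R$, depending only on $g$ and the $\varphi_i$, with
\[
\dim_P\E(g)=0
\]
and the following property. A system built on the $\varphi_i$ is contact-free whenever $\Delta$ is contained in a finite or countable union of level sets $g_j^{-1}(t_j)$, with $g_j$ H\"older and $t_j\notin\E(g_j)$.
\end{theorem}

\noindent We prove Theorem \ref{LEVEL} in Section \ref{PLEVEL}. A typical use is the following. Fix H\"older functions $g_1,\dots,g_p$ and a rule $\kappa:\{-1,1\}^p\to\{1,\dots,N\}$. For $t\in\R^p$, let $f_t$ apply $\varphi_{\kappa(e)}$ on the set where $e_j(g_j(x)-t_j)\geq0$ for all $j$, and let $\Delta_t=\bigcup_jg_j^{-1}(t_j)$. Then $E$ is closed and
\[
E\subset\bigcup_{j=1}^p\{t:t_j\in\E(g_j)\},\qquad\text{so that}\qquad \dim_PE\leq p-1.
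\]
If all the thresholds are equal to a common parameter, the exceptional values of this parameter have packing dimension zero. For injective affine branches and linear $g_j$, Theorem 2.12 of \cite{GP1} gave periodicity of the regular orbits for almost every $t$.

\begin{example}\label{ROT}
Let $M$ be a $d\times d$ matrix with $\|M\|<1$ for some operator norm. Consider the map $x\mapsto Mx+b\pmod{\Z^d}$ of $[0,1)^d$, with $b\in[0,1]^d$. As in \cite{GP2}, put $c=(I-M)^{-1}b$ and $z=x-c$. The orbits become orbits of a system on the cube $[0,1]^d-c$. Its branches $z\mapsto Mz-k$ are indexed by a finite set of $k\in\Z^d$ and do not depend on $b$, and
\[
\Delta=\{z: g_j(z)+c_j\in\Z\text{ for some }j\},\qquad g_j(z):=(Mz)_j.
\]
All these cubes lie in a ball that the branches map into itself. By Theorem \ref{LEVEL}, the system is contact-free unless $c_j\in\Z-\E(g_j)$ for some $j$. So the set of $b$ for which the map is not asymptotically periodic has packing dimension at most $d-1$. In \cite{GP2} this set is shown to be Lebesgue null for invertible contractions $M$ of the maximum norm. It is also observed there that its Hausdorff dimension is $d-1$ when $M$ is diagonal with diagonal entries in $(0,1)$. Our bound is therefore attained.
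\end{example}

The next example shows that Theorem \ref{LEVEL} fails for continuous functions, even on the interval.

\begin{example}\label{STURM}
Let $X=[0,1]$, $\varphi_1(x)=x/3$ and $\varphi_2(x)=(x+2)/3$. Identify $\{1,2\}^\N$ with the middle-third Cantor set in such a way that $\varphi_i(\omega)=i\omega$. For an irrational $\alpha\in(0,1)$, let $\Xi_\alpha$ be the Sturmian subshift formed by the balanced sequences in which the letter $2$ has frequency $\alpha$. We use the following facts \cite[Chapter 2]{Lot}. The set $\Xi_\alpha$ is uncountable and contains no periodic sequence. The shift maps it onto itself, and exactly one of its points, $\xi_\alpha$, has two preimages in it. The balanced sequences form a compact set, on which the frequency $\alpha(\omega)$ is continuous because a prefix of length $n$ determines it up to $1/n$.

Let $J\subset(0,1)$ be a compact set of irrationals with positive Lebesgue measure. Then $\Xi:=\bigcup_{\alpha\in J}\Xi_\alpha$ is compact, and it is the union of the two compact sets $\Xi^i:=\{\omega\in\Xi:i\omega\in\Xi\}$. Define
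\[
g(\omega):=\alpha(\omega)+\dist(\omega,\Xi^1)-\dist(\omega,\Xi^2)\qquad\forall\,\omega\in\Xi,
\]
and extend $g$ continuously to $[0,1]$. Let $f_t$ apply $\varphi_1$ on $\{g\leq t\}$ and $\varphi_2$ on $\{g\geq t\}$, with $\Delta_t=\{g=t\}$.

\begin{proposition}
For every $t\in J$, the system $f_t$ has a regular orbit that accumulates on no periodic point.
\end{proposition}

\begin{proof}
Let $\omega\in\Xi_t$. One of the two distances in $g(\omega)$ vanishes. If $g(\omega)<t$, then $\omega\in\Xi^1$, so $f_t(\omega)=1\omega\in\Xi_t$. If $g(\omega)>t$, then likewise $f_t(\omega)=2\omega\in\Xi_t$. If $g(\omega)=t$, both distances vanish and $\omega=\xi_t$. Hence every point of $\Xi_t$ outside the countable set $\{\sigma^n\xi_t:n\geq0\}$ has a regular orbit contained in $\Xi_t$. A periodic point is the fixed point of a composition of the $\varphi_i$, and so is a periodic sequence. The compact set $\Xi_t$ contains none.
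\end{proof}
\end{example}

In $\R^d$ one can dispense with the functions $g_j$ and translate an arbitrary partition. The dimension of the exceptional set can then be computed exactly.

\begin{theorem}\label{TRANS}
Let $\varphi_1,\dots,\varphi_N$ be contractions of $\R^d$ for some norm, and let $S\subset\R^d$ be closed and non-empty.

\noindent {\em 1)} There is a set $\E(S)\subset\R^d$ with $\dim_H\E(S)\leq\dim_HS$ and $\dim_P\E(S)\leq\dim_PS$ such that, for $v\notin\E(S)$, every system built on the $\varphi_i$ with $\Delta\subset S+v$ is contact-free.

\noindent {\em 2)} Let $K_1,\dots,K_N$ be closed sets covering $\R^d$, with $K_i\cap K_j\subset S$ for $i\neq j$. Let $X$ be a closed ball that all the $\varphi_i$ map into itself. For $v\in\R^d$, let $f_v$ be the system on $X$ built on the $\varphi_i$, with pieces $X\cap(K_i+v)$ and $\Delta_v=X\cap(S+v)$. Then the exceptional set $E$ is closed, and
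\[
\dim_HE=\dim_HS,\qquad \dim_PE=\dim_PS.
\]
\end{theorem}

\noindent We prove Theorem \ref{TRANS} in Section \ref{PTRANS}. Translating the pieces is conjugate to perturbing the branches. This gives the following statement about a single system.

\begin{corollary}\label{DENSE}
Let $f$ be a system on a compact subset $X$ of Euclidean space $\R^d$, with $f_i(K_i)\subset\operatorname{int}X$ for all $i$ and $\dim_H\Delta<d$. Let $\varphi_i$ be any extension of $f_i$ to a contraction of $\R^d$. For $v$ in a small ball about $0$, let $f^v$ be the system with the same $K_i$ and $\Delta$ as $f$ and with branches
\[
x\mapsto\varphi_i(x+v)-v.
\]
Then $f^v$ is contact-free for all $v$ outside a relatively closed set of Hausdorff dimension at most $\dim_H\Delta$. In particular, this holds on an open and dense set of $v$ of full measure.
\end{corollary}

\begin{proof}
For small $v$ the new branches map $K_i$ into $X$. The translation $x\mapsto x+v$ conjugates $f^v$ to a system on $X+v$, built on the $\varphi_i$, with discontinuity set $\Delta+v$. If $\Delta=\emptyset$ there is nothing to prove. Otherwise apply part 1) of Theorem \ref{TRANS} and Proposition \ref{CLOSED}.
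\end{proof}

\noindent Extensions $\varphi_i$ always exist by Kirszbraun's theorem. If $f_i$ extends to a $C^r$ contraction of a neighbourhood of $K_i$, we can take $\varphi_i$ equal to this extension near $K_i$, and then $f^v\to f$ in the $C^r$ topology. So the density of contact-free maps proved in \cite{JL} holds in every $C^r$ topology. It needs neither injectivity nor any condition on the boundaries besides $\dim_H\Delta<d$.

\section{Analytic families and outer billiards}\label{ANA}

In many models the parameter acts on the branches, and transversality is not available. For analytic dependence it can be replaced by a qualitative condition.

Let $I\subset\R$ be an open interval. Let $\varphi_i:I\times\R^d\to\R^d$ $(1\leq i\leq N)$ and $g_j:I\times\R^d\to\R$ $(1\leq j\leq p)$ be real analytic. Assume that every $\varphi_{i,t}:=\varphi_i(t,\cdot)$ is a Euclidean contraction, and put
\[
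\Pi_t(\omega):=\lim_{n\to\infty}\varphi_{\omega_1,t}\circ\dots\circ\varphi_{\omega_n,t}(0),\qquad G_j(t,\omega):=g_j(t,\Pi_t(\omega)).
\]
We call $\omega\in\Sigma$ \emph{persistent} if, for some $j$, the function $G_j(\cdot,\omega)$ vanishes identically on $I$.

\begin{theorem}\label{ANALYTIC}
There is a set $\E\subset I$ of packing dimension zero with the following property. Let $t\in I\setminus\E$, and let $f$ be a system built on the $\varphi_{i,t}$ with $\Delta\subset\bigcup_j\{x:g_j(t,x)=0\}$. If $Y$ contains no persistent sequence, then $\Lambda\cap\Delta=\emptyset$. If $Y^\circ$ contains no persistent sequence, then $\Lambda^\circ\cap\Delta=\emptyset$.
\end{theorem}

\noindent We prove Theorem \ref{ANALYTIC} in Section \ref{PANA}. The form of the statement, and the use of small sublevel sets of analytic functions, are modelled on Hochman's theorem on analytic families of self-similar sets \cite{Hoc}.

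\begin{example}
Let $\varphi_{i,t}(x)=tM_ix+b_i$, with $\|M_i\|\leq1$ and $t\in(-1,1)$. Suppose that $\Delta$ lies in finitely many fixed hyperplanes, none of which contains any of the $b_i$. Since $\Pi_0(\omega)=b_{\omega_1}$, no sequence is persistent. So the system is contact-free for all contraction rates $t$ outside a set of packing dimension zero. This is an analogue, in any dimension, of the result of \cite{GN} on the slopes of interval maps.
\end{example}

In the following example persistent sequences do exist, but the dynamics does not use them.

\begin{example}\label{BILL}
Let $\mathcal P$ be a convex polygon with consecutive vertices $a_1,\dots,a_N$, $N\geq3$, indexed modulo $N$. Let $\ell_i$ be an affine function that vanishes on the side $[a_i,a_{i+1}]$ and is positive inside $\mathcal P$. The cones $C_i:=\{\ell_i\geq0\geq\ell_{i-1}\}$ have disjoint interiors, and their union is $\R^2\setminus\operatorname{int}\mathcal P$. The \emph{outer billiard with contraction} $t\in(0,1)$ is the map given on the interior of $C_i$ by
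\[
\varphi_{i,t}(x):=(1+t)a_i-tx.
\]
Gaiv\~ao proved that it is asymptotically periodic for almost every pair $(\mathcal P,t)$ \cite{G1}. The next proposition applies to each individual polygon. This includes the regular polygons, for which typical periodicity was suggested by the numerical experiments of \cite{DGG}.

\begin{proposition}
For every convex polygon there is a set of packing dimension zero such that, for every $t\in(0,1)$ outside it, the outer billiard with contraction $t$ has finitely many periodic orbits, and every orbit defined for all positive times converges to one of them.
\end{proposition}

\begin{proof}
Let $B$ be a closed disc centred at $0$ with radius larger than $\frac{1+t}{1-t}\max_i|a_i|$. It is forward invariant and every orbit enters it. Also $\varphi_{i,t}(C_i)\subset\{\ell_i\leq0\}$. So we get a system on $X=B\setminus\operatorname{int}\mathcal P$ with $K_i=X\cap C_i$ and $\Delta=X\cap\bigcup_i\partial C_i$. We apply Theorem \ref{ANALYTIC} with $g_j=\ell_j$. By Theorem \ref{DICHO}, it suffices to show that $Y^\circ$ contains no persistent sequence.

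The point $\Pi_t(\omega)$ is an affine combination of the vertices, and
\[
G_j(t,\omega)=(1+t)\sum_{k\geq1}(-t)^{k-1}\ell_j(a_{\omega_k}).
\]
So a persistent sequence uses only two consecutive letters $j$ and $j+1$. As $A_i^\circ\subset\{\ell_i\leq0\}$ and $X_i\subset\{\ell_i>0\}$, we have $A^\circ_{ii}=\emptyset$. Hence no sequence of $Y^\circ$ has two equal adjacent letters. If $Y^\circ$ contained a persistent sequence, it would therefore contain $\tau=(j,j+1,j,j+1,\dots)$ for some $j$. By \eqref{CODE}, the point
\[
\pi(\sigma\tau)=\Pi_t(\sigma\tau)=\frac{a_{j+1}-ta_j}{1-t}
\]
would belong to $C_j$. But $\ell_{j-1}$ takes the value $\ell_{j-1}(a_{j+1})/(1-t)>0$ at this point, a contradiction.
\end{proof}
\end{example}

\section{Concluding Remarks}

The complicated attractors exhibited in \cite{KR1,CGMU} are no obstruction to typical periodicity. However many itineraries a map has, a contact between its attractor and its discontinuities involves a heavy set of them, and in a transversal family this can happen only for few parameters.

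Some questions remain open. Our method gives no bound on the number or the periods of the periodic orbits, whereas bounds on their number are known on the interval \cite{NPR1,GN}. The equalities of Theorem \ref{TRANS} concern contact with $\Delta$, and the set of parameters with a non-periodic attractor may be smaller. We do not know whether the condition $\dim_H\Delta<d$ in Corollary \ref{DENSE} can be replaced by $\Delta$ having zero Lebesgue measure. Nor do we know the weakest modulus of continuity of $g$ for which almost every threshold gives a periodic attractor.

\appendix
\section{Appendix}

\subsection{Properties of heavy sets}

Let $Y\subset\Sigma$ be non-empty and closed, with $\sigma(Y)\subset Y$. Write $L_n(Y):=\{\omega|n:\omega\in Y\}$, and let $h(Y):=\lim_n\frac1n\log\#L_n(Y)$ be its topological entropy.

\begin{lemma}\label{UNIV}
For every $\epsilon>0$ there is $c_\epsilon>0$ such that $m[w]\geq c_\epsilon e^{-(h(Y)+\epsilon)n}$ for all $n$ and all $w\in L_n(Y)$.
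\end{lemma}

\begin{proof}
Choose $k$ such that $B:=L_k(Y)$ has at most $e^{(h(Y)+\epsilon)k}$ elements. Every sequence of $Y$ is a concatenation of words of $B$. Hence, for $w\in L_n(Y)$,
\[
m_B[w]\geq(\#B)^{-\lceil n/k\rceil}\geq(\#B)^{-1}e^{-(h(Y)+\epsilon)n}.
\]
Finally, $m\geq2^{-l}m_B$ for some $l$.
\end{proof}

\begin{lemma}\label{PROP}
{\em 1)} A Borel set containing a heavy set is heavy. If a countable union of Borel sets is heavy, then one of them is heavy.

\noindent {\em 2)} For each $n$, let $U_n$ be a union of cylinders of length $n$. If $\bigcap_nU_n$ is heavy, then $\lim_n\frac1n\log m(U_n)=0$. If $\limsup_nU_n$ is heavy, then $\limsup_n\frac1n\log m(U_n)=0$.
\end{lemma}

\begin{proof}
1) The first assertion is clear. For the second, restrict $\eta$ to a member of the union that has positive measure.

2) Summing \eqref{DOM} gives $\eta(U_n)\leq C_\epsilon e^{\epsilon n}m(U_n)$ for every $\epsilon>0$. In the first case $\eta(U_n)=\eta(\Sigma)>0$ for all $n$, and the claim follows since $m(U_n)\leq1$. In the second case, suppose that $m(U_n)\leq e^{-2\epsilon n}$ for some $\epsilon>0$ and all large $n$. Then $\sum_n\eta(U_n)<\infty$, so $\eta(\limsup_nU_n)=0$ by the Borel--Cantelli lemma. This is a contradiction.
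\end{proof}

\subsection{Proof of Theorem \ref{DICHO}}\label{PDICHO}

The proof is the same for both kinds of atoms, and we omit the symbol $\circ$. We use three classical facts about a subshift $Y$ as above (see \cite[Chapters 4 and 8]{Wal} and \cite[Section 13]{Bil}).

\noindent (a) There is an ergodic $\sigma$-invariant probability measure $\mu$ on $Y$ whose entropy is $h(Y)$.

\noindent (b) The entropy of $\mu$ equals the conditional entropy of $\omega_1$ given $\sigma\omega$.

\noindent (c) For $\mu$-almost every $\omega$, the sequence $-\frac1n\log\mu[\omega|n]$ converges to the entropy of $\mu$ (Shannon--McMillan--Breiman).

\begin{lemma}\label{KEY}
If $D\neq\emptyset$, then $D$ is heavy.
\end{lemma}

\begin{proof}
Let $h=h(Y)$. If $h=0$, let $\eta$ be the Dirac mass at a point of $D$. Then \eqref{DOM} follows from Lemma \ref{UNIV}.

Suppose now that $h>0$, and let $\mu$ be given by (a). We claim that $\mu(D)>0$. Otherwise, by invariance, $\sigma\omega\notin D$ for $\mu$-almost every $\omega$. For such an $\omega$, the point $\pi(\sigma\omega)$ lies outside $\Delta$, so it belongs to exactly one of the sets $K_i$. By \eqref{CODE}, this set is $K_{\omega_1}$. Thus $\omega_1$ is almost surely a Borel function of $\sigma\omega$, and (b) gives $h=0$. This contradiction proves the claim.

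By (c) and Egorov's theorem, there is a Borel set $D'\subset D$ with $\mu(D')>0$ on which $-\frac1n\log\mu[\omega|n]\to h$ uniformly. Let $\eta$ be the restriction of $\mu$ to $D'$. Given $\epsilon>0$, there is $C'_\epsilon$ such that $\mu[\omega|n]\leq C'_\epsilon e^{-(h-\epsilon)n}$ for all $\omega\in D'$ and all $n$. If $|w|=n$ and $\eta[w]>0$, then $w=\omega|n$ for some $\omega\in D'$. So Lemma \ref{UNIV} gives
\[
\eta[w]\leq\mu[w]\leq C'_\epsilon e^{-(h-\epsilon)n}\leq\frac{C'_\epsilon}{c_\epsilon}\,e^{2\epsilon n}\,m[w].
\]
As $\epsilon$ is arbitrary, $D$ is heavy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DICHO}]
The two alternatives exclude each other. Suppose first that $\Lambda\cap\Delta\neq\emptyset$. Then $D$ is heavy by Lemma \ref{KEY}. Let $U_n$ be the union of the cylinders $[w]$ with $|w|=n$ and $A_w\cap\Delta\neq\emptyset$. We have $D\subset\bigcap_nU_n$ and $W_n=m(U_n)$, so 2) follows from Lemma \ref{PROP}.

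Suppose now that $\Lambda\cap\Delta=\emptyset$. For regular atoms, the periodicity of the attractor is Theorem 3.1 of \cite{CGMU}. We give a short argument that covers both cases. By compactness, $\Lambda_n\cap\Delta=\emptyset$ for large $n$, so $W_n=0$. If $x\in\Lambda\cap X_i$, then $f(x)\in F_i(\Lambda_n)\subset\Lambda_{n+1}$ for all $n$. Hence $f(\Lambda)\subset\Lambda$, and \eqref{CODE} shows that $f(\Lambda)=\Lambda$.

The open sets $X_i$ cover the compact set $\Lambda$. So there is $\delta>0$ such that each ball $B(y,\delta)$ with $y\in\Lambda$ lies in a single $X_i$. By induction,
\begin{equation}\label{BALL}
f^n(B(y,\delta))\subset B(f^n(y),\lambda^n\delta)\qquad\forall\,y\in\Lambda,\ n\geq0.
\end{equation}
Cover $\Lambda$ by finitely many of these balls, say $q$ of them. Then $\Lambda=f^n(\Lambda)$ is covered by $q$ balls of radius $\lambda^n\delta$ for every $n$, so it has at most $q$ points. Thus $f$ permutes the finite set $\Lambda$.

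Finally, there is $n_0$ such that $\Lambda_{n_0}\subset\bigcup_{y\in\Lambda}B(y,\delta)$. Every orbit (every regular orbit, in the regular case) therefore satisfies $x_{n_0}\in B(f^{n_0}(y),\delta)$ for some $y\in\Lambda$. By \eqref{BALL}, the estimate in 1) holds with $C=\lambda^{-n_0}\max\{\delta,\diam X\}$.
\end{proof}

\subsection{Proof of Theorem \ref{FAM}}\label{PFAM}

All the results on families rest on the following lemma. Its proof is a double counting of the kind used for Marstrand's slicing inequality (see \cite{Fal}).

\begin{lemma}\label{COUNT}
Let $P$ be a set, and let a subset $Q_w\subset P$ be given for each word $w$. For $t\in P$, let $U_n(t)$ be the union of the cylinders $[w]$ with $|w|=n$ and $t\in Q_w$. Let $C>0$, $\theta\in(0,1)$ and $s\geq0$.

\noindent {\em 1)} Suppose that $\nu$ is a measure on $P$ and that, for all sufficiently long $w$, the set $Q_w$ is measurable with $\nu(Q_w)\leq C\theta^{|w|}$. Then $\limsup_nU_n(t)$ is not heavy for $\nu$-almost every $t$.

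\noindent {\em 2)} Suppose that $P$ is a metric space and that, for all sufficiently long $w$, the set $Q_w$ can be covered by at most $C\theta^{-s|w|}$ sets of diameter at most $C\theta^{|w|}$. Then
\[
\dim_H\{t:\limsup_nU_n(t)\text{ is heavy}\}\leq s,\qquad \dim_P\Big\{t:\bigcap_nU_n(t)\text{ is heavy}\Big\}\leq s.
\]
\end{lemma}

\begin{proof}
Put $u_n(t):=m(U_n(t))=\sum_{|w|=n}m[w]\mathbf 1_{Q_w}(t)$. Throughout, $n$ is large enough for the hypotheses to apply.

1) Since $\sum_{|w|=n}m[w]=1$, we have $\int u_n\,d\nu\leq C\theta^n$. Hence $\sum_n\theta^{-n/2}u_n$ is integrable, and $u_n(t)=O(\theta^{n/2})$ for almost every $t$. We conclude with Lemma \ref{PROP}.

2) Fix $\epsilon>0$ and let $T_n:=\{t:u_n(t)\geq\theta^{\epsilon n}\}$. Let $T\subset T_n$ be a finite set whose points are at mutual distances greater than $C\theta^n$. Each $Q_w$ with $|w|=n$ contains at most $C\theta^{-sn}$ points of $T$, so
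\[
\theta^{\epsilon n}\,\#T\leq\sum_{t\in T}u_n(t)=\sum_{|w|=n}m[w]\,\#(T\cap Q_w)\leq C\theta^{-sn}.
\]
Taking $T$ maximal, we see that $T_n$ is covered by at most $C\theta^{-(s+\epsilon)n}$ closed balls of radius $C\theta^n$. It follows that $\limsup_nT_n$ has zero Hausdorff measure in dimension $s+2\epsilon$. It also follows that each set $\bigcap_{n\geq k}T_n$ has upper box dimension at most $s+\epsilon$.

By Lemma \ref{PROP}, the first set in the statement is contained in $\limsup_nT_n$, and the second is contained in $\bigcup_k\bigcap_{n\geq k}T_n$. Now let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FAM}]
In case 1), let $Q_w\supset P_w$ be the measurable set given by the hypothesis (and $Q_w=P$ for short words). In case 2), let $Q_w=P_w$. The contact set of $f_t$ is contained in $\bigcap_nU_n(t)$. If $t\in E$, it is heavy by Lemma \ref{KEY}. So $\bigcap_nU_n(t)$ and $\limsup_nU_n(t)$ are heavy, and Lemma \ref{COUNT} applies.
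\end{proof}

\subsection{Proof of Theorem \ref{LEVEL}}\label{PLEVEL}

Let $\varphi_1,\dots,\varphi_N$ be $\lambda$-Lipschitz maps of a complete metric space into itself, with $\lambda\in(0,1)$. The limit $\Pi(\omega):=\lim_n\varphi_{\omega_1}\circ\dots\circ\varphi_{\omega_n}(x)$ exists and does not depend on $x$. The map $\Pi$ is continuous, and with $R:=\diam\Pi(\Sigma)$ we have
\begin{equation}\label{DIAM}
\diam\Pi([w])\leq R\lambda^{|w|}.
\end{equation}
For a system built on the $\varphi_i$, iterating \eqref{CODE} shows that $\pi=\Pi$ on $Y$. Therefore
\begin{equation}\label{INCL}
D\subset\Pi^{-1}(\Delta).
\end{equation}

Let $g$ be H\"older with exponent $\beta$, and define
\[
\E(g):=\{t\in\R:(g\circ\Pi)^{-1}(t)\text{ is heavy}\}.
\]
Take $Q_w:=g(\Pi([w]))$. By \eqref{DIAM}, its diameter is at most $C\lambda^{\beta|w|}$ for some constant $C\geq1$. Moreover $(g\circ\Pi)^{-1}(t)\subset\bigcap_nU_n(t)$. Part 2) of Lemma \ref{COUNT}, with $\theta=\lambda^\beta$ and $s=0$, gives $\dim_P\E(g)=0$.

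Now suppose that $\Delta\subset\bigcup_jg_j^{-1}(t_j)$ with $t_j\notin\E(g_j)$. By \eqref{INCL}, the set $D$ is contained in a countable union of closed sets that are not heavy. It is not heavy by Lemma \ref{PROP}, so it is empty by Lemma \ref{KEY}. \qed

\subsection{Proof of Theorem \ref{TRANS}}\label{PTRANS}

We keep the notation of Section \ref{PLEVEL}. For a closed set $S$, define
\[
\E(S):=\{v\in\R^d:\Pi^{-1}(S+v)\text{ is heavy}\}.
\]
If $v\notin\E(S)$ and $\Delta\subset S+v$, then $D$ is empty by \eqref{INCL} and Lemmas \ref{PROP} and \ref{KEY}. To prove 1), it remains to bound the dimensions of $\E(S)$.

Let $s>\dim_PS$. Write $S$ as a countable union of compact sets $S_k$ of upper box dimension less than $s$. By Lemma \ref{PROP}, $\E(S)=\bigcup_k\E(S_k)$. Fix $k$ and let
\[
Q_w:=\Pi([w])-S_k=\{x-y:x\in\Pi([w]),\ y\in S_k\}.
\]
By \eqref{DIAM}, this set is covered by $O(\lambda^{-s|w|})$ sets of diameter $O(\lambda^{|w|})$. If $\Pi(\omega)\in S_k+v$, then $v\in Q_{\omega|n}$ for all $n$. In other words, $\Pi^{-1}(S_k+v)\subset\bigcap_nU_n(v)$. Lemma \ref{COUNT} gives $\dim_P\E(S_k)\leq s$, and hence $\dim_P\E(S)\leq s$.

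Now let $s>\dim_HS$. For each $k\geq1$, cover $S$ by countably many balls whose radii $r$ are positive integer powers of $\lambda$ and satisfy $\sum r^s\leq2^{-k}$. Collect the balls of all these covers, and let $V_n$ be the union of those of radius $\lambda^n$. There are at most $\lambda^{-sn}$ such balls, and every point of $S$ belongs to $V_n$ for infinitely many $n$. Let $Q_w:=\Pi([w])-V_{|w|}$. This set is covered by at most $\lambda^{-s|w|}$ sets of diameter at most $(R+2)\lambda^{|w|}$. If $\Pi(\omega)\in S+v$, then $v\in Q_{\omega|n}$ for infinitely many $n$. So $\Pi^{-1}(S+v)\subset\limsup_nU_n(v)$, and Lemma \ref{COUNT} gives $\dim_H\E(S)\leq s$. This proves 1).

In 2), the set $E$ is closed by Proposition \ref{CLOSED}, and $E\subset\E(S)$ by 1). For the lower bounds, let $y_i\in X$ be the fixed point of $\varphi_i$. If $v\in y_i-(K_i\cap S)$, then $y_i\in(K_i+v)\cap\Delta_v$. The constant sequence $y_i$ is then an orbit of $f_v$, so $y_i\in\Lambda(v)\cap\Delta_v$. Thus $E$ contains an isometric copy of each of the sets $K_i\cap S$. Their union is $S$, which gives $\dim_HE\geq\dim_HS$ and $\dim_PE\geq\dim_PS$. \qed

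\subsection{Proof of Theorem \ref{ANALYTIC}}\label{PANA}

\begin{lemma}\label{HOL}
Every $t_0\in I$ is the centre of an open disc $U\subset\C$ to which all the functions $G_j(\cdot,\omega)$ extend holomorphically. Moreover, there are $C_1>0$ and $\gamma\in(0,1)$ such that
\begin{equation}\label{VAR}
|G_j(t,\omega)-G_j(t,\omega')|\leq C_1\gamma^n\qquad\text{whenever }t\in U\text{ and }\omega|n=\omega'|n.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda<1$ be a Lipschitz constant for the maps $\varphi_{i,t_0}$, and fix $\gamma\in(\lambda,1)$. Let $B\subset\R^d$ be a closed ball centred at $0$ that all these maps send into itself. The $\varphi_i$ and $g_j$ extend holomorphically to a neighbourhood of $\{t_0\}\times B$ in $\C\times\C^d$. For $\delta>0$, let $V:=\{z\in\C^d:\dist(z,B)\leq\delta\}$. Choose first $\delta$ and then $U$ so small that:

\noindent (i) $\overline U\times V$ lies in that neighbourhood;

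\noindent (ii) $\|D_z\varphi_i\|\leq\gamma$ on $\overline U\times V$;

\noindent (iii) $|\varphi_i(t,x)-\varphi_i(t_0,x)|\leq(1-\gamma)\delta$ for $t\in\overline U$ and $x\in B$.

\noindent As $V$ is convex, $\varphi_i(t,\cdot)$ is $\gamma$-Lipschitz on $V$. Comparing $z\in V$ with its nearest point in $B$, we get
\[
\dist(\varphi_i(t,z),B)\leq\gamma\delta+(1-\gamma)\delta=\delta.
\]
So $\varphi_i(t,\cdot)$ maps $V$ into $V$. Therefore the limit defining $\Pi_t(\omega)$ is uniform in $t\in U$, it is holomorphic in $t$, and $|\Pi_t(\omega)-\Pi_t(\omega')|\leq\gamma^n\diam V$ if $\omega|n=\omega'|n$. Since the $g_j$ are Lipschitz on $\overline U\times V$, the lemma follows.
\end{proof}

In particular, each $G_j(\cdot,\omega)$ is real analytic on $I$. Let $\Sigma_j$ be the set of $\omega$ for which it does not vanish identically. This is an open subset of $\Sigma$.

\begin{lemma}\label{LOC}
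Let $t_0\in I$ and $\omega^0\in\Sigma_j$. There are an open interval $J\ni t_0$ and a cylinder $\Gamma\ni\omega^0$ such that the $t\in J$ for which
\[
H_t:=\{\omega\in\Gamma:G_j(t,\omega)=0\}
\]
is heavy form a set of packing dimension zero.
\end{lemma}

\begin{proof}
Take $U$ as in Lemma \ref{HOL}. Choose $r>0$ such that the disc $|t-t_0|\leq r$ lies in $U$, the interval $J:=(t_0-r,t_0+r)$ lies in $I$, and $|G_j(\cdot,\omega^0)|\geq2c$ on the circle $|t-t_0|=r$ for some $c>0$. By \eqref{VAR}, there is a cylinder $\Gamma\ni\omega^0$ such that $|G_j(\cdot,\omega)-G_j(\cdot,\omega^0)|\leq c$ on $U$ for all $\omega\in\Gamma$.

By Rouch\'e's theorem, all the functions $G_j(\cdot,\omega)$ with $\omega\in\Gamma$ have the same number $q$ of zeros in the disc, counted with multiplicity. If $q=0$, every $H_t$ is empty and we are done. Otherwise, denote the zeros by $z_1(\omega),\dots,z_q(\omega)$. The quotient $G_j(t,\omega)/\prod_l(t-z_l(\omega))$ has no zero in the disc, and its modulus is at least $c(2r)^{-q}$ on the circle. By the minimum principle,
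\begin{equation}\label{LOW}
|G_j(t,\omega)|\geq c(2r)^{-q}\prod_{l=1}^q|t-z_l(\omega)|\qquad\forall\,t\in J,\ \omega\in\Gamma.
\end{equation}

Let $Q_w:=\{t\in J:H_t\cap[w]\neq\emptyset\}$. If this set is not empty, fix $\omega\in\Gamma\cap[w]$. By \eqref{VAR}, $|G_j(t,\omega)|\leq C_1\gamma^{|w|}$ for all $t\in Q_w$. By \eqref{LOW}, each such $t$ is within $2r(C_1/c)^{1/q}\gamma^{|w|/q}$ of one of the $q$ points $z_l(\omega)$. Since $H_t\subset\bigcap_nU_n(t)$, part 2) of Lemma \ref{COUNT} applies with $\theta=\gamma^{1/q}$ and $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ANALYTIC}]
For each $j$, cover $I\times\Sigma_j$ by countably many of the open sets $J\times\Gamma$ of Lemma \ref{LOC}. Let $\E$ be the union of the corresponding sets of packing dimension zero, so that $\dim_P\E=0$. For $t\notin\E$, Lemma \ref{PROP} shows that
\[
\bigcup_{j=1}^p\{\omega\in\Sigma_j:G_j(t,\omega)=0\}
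\]
is not heavy. If $Y$ contains no persistent sequence, then $Y\subset\Sigma_j$ for every $j$, and by \eqref{INCL} this union contains $D$. Hence $D=\emptyset$ by Lemma \ref{KEY}. The same argument applies to $Y^\circ$ and $D^\circ$.
\end{proof}

\end{document}
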